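\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\dn}{\mathord{\downarrow}}
\DeclareMathOperator{\Aut}{Aut}

\title{Representing integral residuated lattices\\ by lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A residuated lattice is \emph{integral} if its unit is its largest element, and \emph{integrally closed} if it satisfies $x\ld x\approx 1\approx x/x$. Applying a conucleus and then a nucleus to a lattice-ordered group always produces an integrally closed residuated lattice, the classical examples being MV-algebras. We prove that every integral residuated lattice is isomorphic to one produced in this way. We also prove that an arbitrary residuated lattice embeds into one produced in this way if and only if it is integrally closed and satisfies the $\{\vee,\cdot,1\}$-equations of lattice-ordered groups. We settle three conjectures of P\v{r}enosil on nuclear images, and we represent by groups the fibers of all lattice-ordered square-decreasing steady residuated semigroups.
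\end{abstract}

\section{Introduction}

A \emph{residuated lattice} is an algebra $\m A=\langle A,\wedge,\vee,\cdot,1,\ld,/\rangle$ that is both a lattice and a monoid, and in which
\[
xy\le z\iff y\le x\ld z\iff x\le z/y.
\]
It is \emph{integral} if $1$ is its top element, and \emph{integrally closed}~\cite{GLM20} if it satisfies $x\ld x\approx 1\approx x/x$. Heyting algebras, MV-algebras, MTL-algebras, and the ideal lattices of unital rings are integral. Every integral residuated lattice is integrally closed, and so is every lattice-ordered group ($\ell$-group).

Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil, and Sugimoto~\cite{BGJPS25} decomposed the so-called steady residuated semigroups into integrally closed fibers, which are integral in the presence of $xx\le x$. Jenei~\cite{Je26} has since given a decomposition of all balanced residuated semigroups. Such decompositions cannot look inside an integrally closed algebra, because it has only one positive idempotent. For the involutive chains of~\cite{Je22}, the pieces can be further described in terms of ordered groups. Our subject is whether such a description exists in general.

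Two standard constructions lead from groups to residuated lattices. One first passes from an $\ell$-group $\m G$ to its image $\m G_\sigma$ under a conucleus, and then to the image $(\m G_\sigma)_\gamma$ of the result under a nucleus. P\v{r}enosil~\cite{Pr22} asked which residuated lattices have the form $(\m G_\sigma)_\gamma$. The known cases include:
\begin{itemize}
\item MV-algebras~\cite{Mu86} and pseudo MV-algebras~\cite{Dv02},
\item generalized MV-algebras~\cite{GT05},
\item commutative cancellative residuated lattices~\cite{MT10}, and
\item finite commutative integral residuated lattices that satisfy the $\{\vee,\cdot,1\}$-equations of abelian $\ell$-groups~\cite{Pr22}.
\end{itemize}
The closest earlier work is~\cite{Pr22}. It also shows that every \emph{finite} integral residuated lattice is a nuclear image of a \emph{cancellative} one, and it proposes three conjectures. Conjecture~A states that the nuclear images of join-closed submonoids of $\ell$-groups (of their negative cones) are the integrally closed (integral) semilattice-ordered monoids. Conjecture~B states that every finite integral residuated lattice has the form $(\m G_\sigma)_\gamma$. The third strengthens Conjecture~B by asking that $\sigma$ preserve meets.

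Our main result, Theorem~\ref{thm:main}, states that \emph{every} integral residuated lattice has the form $(\m G_\sigma)_\gamma$. It assumes no finiteness, completeness, commutativity, or divisibility. Beyond the integral case, Theorem~\ref{thm:general} axiomatizes the subalgebras of the algebras $(\m G_\sigma)_\gamma$, which turn out to form a variety. Conjecture~A is true in the integral case and false in general, and Theorem~\ref{thm:sl} gives its correct form. The third conjecture is proved in Theorem~\ref{thm:finite}.

Here is an outline of the proof of the main result. By Section~\ref{sec:lax}, it is enough to find suitable maps $\iota\colon A\to G$ and $\rho\colon G\to A$ with $\rho\iota=\mathrm{id}$, and to put
\[
\sigma(g):=g\wedge\iota\rho(g),\qquad \gamma(g):=\iota\rho(g).
\]
In Section~\ref{sec:actions} we control $\iota$ by constructing actions of $\m A$ on chains by automorphisms. The obvious candidate for $\rho(g)$ is the join of all products $a_1\cdots a_n$ such that $\iota(a_1)\cdots\iota(a_n)\le g$, but nothing guarantees that this join exists in $\m A$. In Section~\ref{sec:integral} we therefore replace words by finite chains with $A$-valued distances, placed isometrically in the actions. Each $g\in G$ depends on these distances only through finitely many elements of $A$, and Higman's theorem then makes the required join finite.

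Section~\ref{sec:general} treats the non-integral case and Section~\ref{sec:finite} the finite case. The examples of Section~\ref{sec:examples} mark the limits of the results, which are collected in Table~\ref{tab:summary} in Section~\ref{sec:conclusion}.

\section{Lax Maps into Lattice-Ordered Groups}\label{sec:lax}

A \emph{pomonoid} is a monoid with a partial order for which multiplication is monotone. It is \emph{integral} if $1$ is its top element, and \emph{integrally closed} if each of $ax\le a$ and $xa\le a$ implies $x\le 1$. For residuated lattices this agrees with the definition above. An \emph{s$\ell$-monoid} is a pomonoid with binary joins over which multiplication distributes, and an \emph{s$\ell$-equation} is an equation in the signature $\{\vee,\cdot,1\}$.

A \emph{conucleus} on a residuated lattice $\m L$ is an interior operator $\sigma$ with $\sigma(1)=1$ and $\sigma(x)\sigma(y)\le\sigma(xy)$. Its image $\m L_\sigma$ is a sub-s$\ell$-monoid of $\m L$. It is also a residuated lattice, whose meets and residuals are obtained by applying $\sigma$ to those of $\m L$. A \emph{nucleus} on an s$\ell$-monoid $\m M$ is a closure operator $\gamma$ with $\gamma(x)\gamma(y)\le\gamma(xy)$. Its image $\m M_\gamma$ is an s$\ell$-monoid with product $\gamma(xy)$, join $\gamma(x\vee y)$, and unit $\gamma(1)$, and $\gamma$ is an s$\ell$-homomorphism onto it. If $\m M$ is a residuated lattice, then so is $\m M_\gamma$. See~\cite{GJKO07} for these facts.

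A map $f$ between pomonoids is \emph{lax} if it is monotone, $f(1)=1$, and $f(a)f(b)\le f(ab)$. A lax map is \emph{faithful} if
\[
f(a_1)\cdots f(a_n)\le f(b)\implies a_1\cdots a_n\le b.
\]

\begin{lemma}\label{lem:necessary}
Let $\gamma$ be a nucleus on a sub-s$\ell$-monoid $\m M$ of an $\ell$-group $\m G$. Then $\m M_\gamma$ is integrally closed and satisfies all s$\ell$-equations valid in $\m G$, and the inclusion $M_\gamma\to G$ is a faithful lax map.
\end{lemma}

\begin{proof}
Cancelling in $\gamma(1)\gamma(1)\le\gamma(1)$ gives $\gamma(1)=1$. For $x\in M$ and $b\in M_\gamma$ we have $x\le b$ if and only if $\gamma(x)\le b$, so the inclusion is lax and faithful. If $a,x\in M_\gamma$ and $\gamma(ax)\le a$, then $ax\le a$ in $\m G$, whence $x\le1$. The other implication is symmetric. Finally, $\m M_\gamma$ is a homomorphic image of $\m M$.
\end{proof}

The next lemma produces a conucleus and a nucleus at the same time.

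\begin{lemma}\label{lem:retract}
Let $\m A$ be a residuated lattice and $\m G$ an $\ell$-group. Let $\iota\colon A\to G$ and $\rho\colon G\to A$ be lax maps such that, for all $a\in A$ and $g\in G$,
\begin{equation}\label{eq:retract}
\rho\iota(a)=a\qquad\text{and}\qquad\rho\big(g\wedge\iota\rho(g)\big)=\rho(g).
\end{equation}
Then $\sigma(g):=g\wedge\iota\rho(g)$ is a conucleus on $\m G$, the map $\iota\rho$ restricts to a nucleus $\gamma$ on $\m G_\sigma$, and $\iota$ is an isomorphism of $\m A$ onto $(\m G_\sigma)_\gamma$.
\end{lemma}

\begin{proof}
The map $\iota\rho$ is lax and idempotent. Hence $\sigma$ is lax and $\sigma(g)\le g$. Since $\rho\sigma=\rho$, we also have $\sigma\sigma(g)=\sigma(g)\wedge\iota\rho(g)=\sigma(g)$. So $\sigma$ is a conucleus, and its image $\{g:g\le\iota\rho(g)\}$ contains $\iota[A]$. On this image $\iota\rho$ is therefore a nucleus, whose closed elements form the set $\iota[A]$. The map $\iota$ is an order embedding, and
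\[
ab=\rho\iota(a)\cdot\rho\iota(b)\le\rho\big(\iota(a)\iota(b)\big)\le\rho\iota(ab)=ab
\]
shows that $\gamma(\iota(a)\iota(b))=\iota(ab)$. Thus $\iota$ is an isomorphism of ordered monoids, and these determine the remaining operations.
\end{proof}

For a pomonoid $\m A$, let $\m G(\m A)$ be the $\ell$-group presented by generators $\iota(a)$, for $a\in A$, and the relations saying that $\iota$ is lax. This is an $\ell$-group counterpart of the free nuclear preimage of~\cite{Pr22}.

\section{Actions of Integrally Closed Monoids on Chains}\label{sec:actions}

The order automorphisms of a chain $\Omega$, written on the right and ordered pointwise, form an $\ell$-group $\Aut(\Omega)$. By Holland's theorem~\cite{Ho63}, every $\ell$-group embeds into one of this form. An \emph{action} of a pomonoid $\m A$ on $\Omega$ is a lax map $a\mapsto[a]$ from $\m A$ to $\Aut(\Omega)$. In particular,
\[
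p[1]=p\qquad\text{and}\qquad p[a][b]\le p[ab].
\]
Every action induces a homomorphism $\m G(\m A)\to\Aut(\Omega)$, and we write $pg$ for the image of $p\in\Omega$ under $g\in G(\m A)$.

We specify actions by diagrams, in the spirit of Holland and McCleary~\cite{HM79}, and complete them one point at a time, as in the construction of universal metric spaces. A \emph{diagram} over $\m A$ is a nonempty chain $P$ with a set of arrows $p\xrightarrow{a}q$, where $p,q\in P$ and $a\in A$. Each arrow is declared \emph{weak}, \emph{strict}, or \emph{exact}. A \emph{realization} of the diagram is an action on a chain extending $P$ in which the arrows of these three kinds satisfy $p[a]\ge q$, $p[a]>q$, and $p[a]=q$, respectively.

A \emph{descent} is a step from a point to a strictly smaller point. A \emph{walk} is a finite, possibly empty, sequence of consecutive arrows and descents. Its \emph{weight} is the product of the labels of its arrows, in order. A walk is \emph{strict} if it contains a descent or a strict arrow.

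\begin{lemma}\label{lem:sound}
If a diagram has a walk from $p$ to $q$ of weight at most $a$, then $p[a]\ge q$ in every realization. If the walk is strict, then $p[a]>q$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ be the labels of the walk. Automorphisms preserve both weak and strict inequalities, so induction along the walk gives $p[a_1]\cdots[a_k]\ge q$, strictly if the walk is strict. By laxness, $[a_1]\cdots[a_k]\le[a]$.
\end{proof}

A diagram is \emph{consistent} if it satisfies the following conditions, which are necessary for realizability by Lemma~\ref{lem:sound}.
\begin{itemize}
\item[(C1)] No strict walk from a point to itself has weight at most $1$.
\item[(C2)] If $p\xrightarrow{a}q$ is exact, then no strict walk from $p$ to $q$ has weight at most $a$.
\end{itemize}
An action of an integral pomonoid is \emph{fixed-point-free} if $p[a]<p$ for all points $p$ and all $a\ne1$.

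\begin{theorem}\label{thm:realization}
Every consistent diagram $D$ over an integrally closed pomonoid $\m A$ has a realization such that, for all points $p,q$ of $D$ and all $a\in A$,
\begin{equation}\label{eq:tight}
p[a]\ge q\iff D\text{ has a walk from $p$ to $q$ of weight at most $a$}.
\end{equation}
If $\m A$ is integral and no arrow of $D$ is a loop, then the realization can be chosen fixed-point-free.
\end{theorem}

\begin{proof}
Call an extension of a diagram \emph{conservative} if every walk between two old points can be replaced by an old walk with the same ends and with smaller or equal weight, which is strict if the given walk is. A conservative extension of a consistent diagram satisfies (C1) at the old points and (C2) at the old arrows.

We first show that, given a point $p$ of a consistent diagram and $a\in A$, some consistent conservative extension has an exact arrow with source $p$ and label $a$. Let $R$ be the set of endpoints of the walks from $p$ of weight at most $a$. It is a possibly empty downset.

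\emph{Case 1: some $r\in R$ is not reached from $p$ by any strict walk of weight at most $a$.} Add the exact arrow $p\xrightarrow{a}r$. Each use of it can be replaced by an old walk of weight at most $a$, so the extension is conservative. By the choice of $r$, condition (C2) then holds at the new arrow too.

\emph{Case 2: every $r\in R$ is reached from $p$ by a strict walk of weight at most $a$.} Insert a new point $q$ above $R$ and below all other points, and add the exact arrow $p\xrightarrow{a}q$. A walk can enter $q$ only by this arrow or by a descent from some $s\notin R$. It can leave $q$ only by a descent to some $r\in R$. These two steps can be replaced by a strict old walk from $p$ to $r$ of weight at most $a$, or by the descent from $s$ to $r$. Hence the extension is conservative.

A strict walk from $q$ to $q$ begins with a descent. Moving this descent to the end gives a strict closed walk of the same weight at an old point, so (C1) holds at $q$. Now suppose that a strict walk from $p$ to $q$ has weight at most $a$. If it ends with a descent from $s\notin R$, then conservativity gives $s\in R$, which is absurd. Otherwise it consists of a strict closed walk at $p$, of weight $u$ say, followed by the new arrow. Then $ua\le a$, so $u\le 1$ because $\m A$ is integrally closed. This contradicts (C1), and so (C2) holds at the new arrow.

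Reversing the arrows, the order of the chain, and the multiplication of $\m A$ preserves all the hypotheses. We can therefore also add an exact arrow with a prescribed label and a prescribed target. Since walks are finite, consistency and conservativity over $D$ pass to unions of increasing chains of diagrams. Treating all pairs $(p,a)$ by transfinite recursion, and repeating this $\omega$ times, we obtain a consistent conservative extension $D'$ of $D$ in which each point is the source and the target of exact arrows with each label. Let $\Omega$ be its chain.

Let $p\xrightarrow{a}q$ be exact in $D'$, and consider a walk from $p$ to $r$ of weight at most $a$. Then
\begin{equation}\label{eq:exact}
q\ge r,\qquad\text{and $q>r$ if the walk is strict},
\end{equation}
since otherwise the walk, followed if necessary by a descent to $q$, would violate (C2). In particular, if $p'\xrightarrow{a}q'$ is also exact, then $p\ge p'$ implies $q\ge q'$, and $p>p'$ implies $q>q'$. So the exact arrows with label $a$ form the graph of an automorphism $[a]$ of $\Omega$. By~\eqref{eq:exact}, we have $[a][b]\le[ab]$, the map $a\mapsto[a]$ is monotone, and $p[1]\ge p$. The inequality $p[1]>p$ would violate (C1). Thus we have an action. It realizes $D'$ and satisfies the right-to-left implication of~\eqref{eq:tight}, again by~\eqref{eq:exact}. Conversely, if $p[a]\ge q$, then $D'$ has a walk of weight $a$ from $p$ to $q$, and conservativity applies.

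Finally, let $\m A$ be integral. By (C1), no arrow of a consistent diagram goes strictly upward, so closed walks consist of loops. Suppose that at some stage all loops have label $1$. A new loop with label $a$ arises only in Case~1 or its dual, from a closed walk of weight at most $a$, and then $a=1$. Hence if $D$ has no loops, all loops of $D'$ have label $1$. Since $[a]\le[1]$, the action is fixed-point-free.
\end{proof}

\section{Representation of Integral Residuated Lattices}\label{sec:integral}

Until Theorem~\ref{thm:main}, we fix an integral residuated lattice $\m A$ and put $\m G:=\m G(\m A)$.

A \emph{segment} $X$ of length $n\ge0$ is a family of elements $d_X(i,j)\in A$, for $0\le i\le j\le n$, such that
\begin{equation}\label{eq:triangle}
d_X(i,i)=1\qquad\text{and}\qquad d_X(i,k)\le d_X(i,j)\,d_X(j,k)\quad\text{for }i\le j\le k.
\end{equation}
Its \emph{value} is $|X|:=d_X(0,n)$. Every element of $A$ is the value of a segment of length $1$. The \emph{concatenation} $XY$ is obtained by identifying the last index $n$ of $X$ with the first index of $Y$, keeping the entries of both segments, and putting
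\[
d_{XY}(i,n+k):=d_X(i,n)\,d_Y(0,k).
\]
It satisfies~\eqref{eq:triangle} by the monotonicity of multiplication, and $|XY|=|X|\,|Y|$.

A \emph{placement} of $X$ consists of a fixed-point-free action of $\m A$ and points $r_0>\dots>r_n$ of its chain such that, for all $i<j$ and $a\in A$,
\begin{itemize}
\item[(P1)] $r_i[d_X(i,j)]>r_j$,
\item[(P2)] $r_i[a]\ge r_j$ implies $d_X(i,j)\le a$.
\end{itemize}
Condition (P2) also holds for $i=j$, as the action is fixed-point-free. We say that $X$ \emph{forces} $g\in G$, and write $X\Vdash g$, if $r_0g\ge r_n$ in every placement of $X$.

\begin{lemma}\label{lem:forcing}
The following hold for all segments $X,Y$, all $g,h\in G$, and all $a\in A$.
\begin{enumerate}
\item[(1)] The elements forced by $X$ form an upset closed under binary meets.
\item[(2)] If $X\Vdash g$ and $Y\Vdash h$, then $XY\Vdash gh$.
\item[(3)] $X\Vdash\iota(a)$ if and only if $|X|\le a$.
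\item[(4)] Some segment forces $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the order and the meets of $\Aut(\Omega)$ are pointwise. Part (2) holds because a placement of $XY$ restricts to placements of $X$ and of $Y$.

(3) By (P1) and (P2), it is enough to show that $X$ has a placement. Take a chain $r_0>\dots>r_n$ with a strict arrow from $r_i$ to $r_j$ labelled $d_X(i,j)$ for all $i<j$. This diagram is consistent, as it has no exact arrows and no nonempty closed walks. By integrality and~\eqref{eq:triangle}, each walk from $r_i$ to $r_j$ has weight at least $d_X(i,j)$. Theorem~\ref{thm:realization} now gives a placement.

(4) Consider the elements of $G$ that lie above some product $\iota(a_1)\cdots\iota(a_k)$. Since all generators lie below $1$, this set contains the generators and their inverses and is closed under products, meets, and joins. Hence it is all of $G$, and (1)--(3) apply.
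\end{proof}

The next lemma is the central step of the proof. It shows that the entries of a segment can be enlarged without losing the property of forcing $g$, as long as finitely many upper bounds are respected.

\begin{lemma}\label{lem:tests}
For every $g\in G$ there is a finite set $T\subseteq A$ with the following property. Let $X$ and $Y$ be segments of the same length such that, for all $i<j$ and $t\in T$,
\begin{equation}\label{eq:tests}
d_X(i,j)\le d_Y(i,j)\qquad\text{and}\qquad \big(d_X(i,j)\le t\implies d_Y(i,j)\le t\big).
\end{equation}
If $X\Vdash g$, then $Y\Vdash g$.
\end{lemma}

\begin{proof}
Write $g$ as a lattice combination of group words $w_1,\dots,w_k$ in the generators $\iota(b)$, where $b$ ranges over a finite set $S\subseteq A\smallsetminus\{1\}$. Let $N$ be the total length of these words. Let $U$ be the set of products of at most $N$ elements of $S$, including the empty product, and put
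\[
T:=\{(u\ld b)/v: b\in S,\ u,v\in U\}.
\]
Assume~\eqref{eq:tests}, and suppose that $Y$ has a placement $r_0>\dots>r_n$ on a chain $\Omega$ with $r_0g<r_n$. We construct a placement of $X$ with the same property.

Let $P\subseteq\Omega$ consist of the points $r_i$ and the points $r_0w$, where $w$ is a prefix of one of $w_1,\dots,w_k$. Each occurrence of $\iota(b)$ or $\iota(b)^{-1}$ in these words connects two points of $P$ of the form $p$ and $p[b]$, and we draw the exact arrow $p\xrightarrow{b}p[b]$. The resulting diagram $D_0$ has at most $N$ arrows and is realized on $\Omega$. Let $D$ be obtained from $D_0$ by adding, for all $i<j$, a strict arrow from $r_i$ to $r_j$ labelled $d_X(i,j)$. Since the action on $\Omega$ is fixed-point-free, all arrows of $D$ go strictly downward. So $D$ satisfies (C1), no walk uses an arrow twice, and all walks of $D_0$ have weight in $U$.

We claim that
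\begin{equation}\label{eq:isometric}
\text{every walk of $D$ from $r_i$ to $r_j$ has weight at least $d_X(i,j)$.}
\end{equation}
Cut the walk at the ends of its strict arrows. By~\eqref{eq:triangle}, it is enough to prove the claim for each piece, and for a strict arrow it is trivial. For a walk of $D_0$ of weight $u$, Lemma~\ref{lem:sound} gives $r_i[u]\ge r_j$ in $\Omega$. Hence $d_X(i,j)\le d_Y(i,j)\le u$ by (P2).

Next we verify (C2). Let $p\xrightarrow{b}q$ be exact, so that $p[b]=q$ in $\Omega$, and suppose that a strict walk of $D$ from $p$ to $q$ has weight at most $b$. By Lemma~\ref{lem:sound}, it is not a walk of $D_0$. Let $r_i$ be the source of its first strict arrow and $r_j$ the target of its last one, so that $i<j$. The part before $r_i$ and the part after $r_j$ are walks of $D_0$, with weights $u,v\in U$. By~\eqref{eq:isometric} we have $u\,d_X(i,j)\,v\le b$, that is, $d_X(i,j)\le(u\ld b)/v$. Since this bound lies in $T$, it follows that $u\,d_Y(i,j)\,v\le b$. Computing in $\Omega$ and using (P1), we reach the contradiction
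\[
q=p[b]\ge p[u][d_Y(i,j)][v]\ge r_i[d_Y(i,j)][v]>r_j[v]\ge q.
\]

Thus $D$ is consistent, and Theorem~\ref{thm:realization} gives a fixed-point-free realization of it. In this realization $r_0,\dots,r_n$ is a placement of $X$: the strict arrows give (P1), while~\eqref{eq:tight} and~\eqref{eq:isometric} give (P2). The exact arrows ensure that $r_0w_1,\dots,r_0w_k$ are the same points of $P$ as before. Hence so is their lattice combination $r_0g$. Therefore $r_0g<r_n$, and $X$ does not force $g$.
\end{proof}

Higman's theorem~\cite{Hi52} states that a finitely generated algebra of finite type is well-quasi-ordered by any order for which each operation is monotone and takes values above all of its arguments. We apply it to the dual order, as is customary for integral structures~\cite{BvA05,Pr22}, but with both multiplication and meet as operations. This gives the following statement.

\begin{lemma}\label{lem:higman}
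Let $T$ be a finite subset of an integral residuated lattice, and let $\langle T\rangle$ be the closure of $T\cup\{1\}$ under products and meets. Every $V\subseteq\langle T\rangle$ has a finite subset $V_0$ such that each element of $V$ lies below an element of $V_0$.
\end{lemma}

\begin{proposition}\label{prop:join}
For every $g\in G$, the join
\[
\rho(g):=\bigvee\{\,|X|:X\Vdash g\,\}
\]
exists in $\m A$.
\end{proposition}

\begin{proof}
Take $T$ as in Lemma~\ref{lem:tests}, and let $X\Vdash g$. Put $d_Y(i,i):=1$ and define, by recursion on $j-i$,
\[
d_Y(i,j):=\bigwedge\{t\in T:d_X(i,j)\le t\}\ \wedge\bigwedge_{i<k<j}d_Y(i,k)\,d_Y(k,j),
\]
where an empty meet is $1$. Then $Y$ is a segment with entries in $\langle T\rangle$. Induction on $j-i$, using~\eqref{eq:triangle} for $X$, gives $d_X(i,j)\le d_Y(i,j)$. So~\eqref{eq:tests} holds, and $Y\Vdash g$ with $|X|\le|Y|\in\langle T\rangle$. By Lemma~\ref{lem:higman}, the set $\{|X|:X\Vdash g\}$ therefore has a finite cofinal subset. This subset is nonempty by Lemma~\ref{lem:forcing}(4), and its join is the required one.
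\end{proof}

\begin{theorem}\label{thm:main}
The following conditions are equivalent for a residuated lattice $\m A$.
\begin{enumerate}
\item[(1)] $\m A$ is integral.
\item[(2)] $\m A\cong(\m G_\sigma)_\gamma$ for an $\ell$-group $\m G$, a conucleus $\sigma$ on $\m G$ whose image lies in the negative cone $\{g:g\le1\}$, and a nucleus $\gamma$ on $\m G_\sigma$.
\item[(3)] $\m A$ is isomorphic to a nuclear image of an integral cancellative residuated lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) Take $\m G:=\m G(\m A)$ and the map $\rho$ of Proposition~\ref{prop:join}. By Lemma~\ref{lem:forcing}(1) and~(3), $\rho$ is monotone and $\rho\iota(a)=a$. In particular, $\rho(1)=1$. Multiplication in $\m A$ preserves existing joins, so Lemma~\ref{lem:forcing}(2) gives
\[
\rho(g)\rho(h)=\bigvee\{\,|XY|:X\Vdash g,\ Y\Vdash h\,\}\le\rho(gh).
\]
Thus $\rho$ is lax. If $X\Vdash g$, then $|X|\le\rho(g)$, so $X\Vdash\iota\rho(g)$. Hence $g$ and $g\wedge\iota\rho(g)$ are forced by the same segments, and~\eqref{eq:retract} holds. Lemma~\ref{lem:retract} now applies, and $\sigma(g)\le\iota\rho(g)\le\iota(1)=1$.

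(2) $\Rightarrow$ (3) The residuated lattice $\m G_\sigma$ is integral, and it is a submonoid of a group.

(3) $\Rightarrow$ (1) Nuclear images preserve integrality.
\end{proof}

We can now describe the pieces of the decomposition in~\cite{BGJPS25}. A residuated semigroup is \emph{steady} if the terms $x\ld x$ and $x/x$ agree, their common value $1_x$ satisfies $y\le 1_xy$ and $y\le y1_x$, and $1_{xy}\approx1_{x/y}\approx1_{y\ld x}\approx1_x1_y$. It is \emph{square-decreasing} if it satisfies $xx\le x$. By~\cite[Section~6]{BGJPS25}, a square-decreasing steady residuated semigroup is the P\l{}onka sum of a directed system of metamorphisms between its fibers $A_p=\{a:1_a=p\}$. Each fiber is closed under products and residuals, and has $p$ as its unit and top element.

\begin{corollary}\label{cor:steady}
Every lattice-ordered square-decreasing steady residuated semigroup is the P\l{}onka sum of a directed system of metamorphisms between residuated monoids of the form $(\m G_\sigma)_\gamma$, with $\m G$ an $\ell$-group.
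\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we only need to show that each fiber is a sublattice. Let $x,y\in A_p$, and let $z$ be $x\wedge y$ or $x\vee y$. Then $pz\le z$, so $p\le 1_z$. Moreover, $xy\le z\le p$ gives $1_z\,xy\le p$. Hence $1_z\le p/(xy)\le p$, since $p/(xy)\in A_p$.
\end{proof}

\section{Representation of Integrally Closed Residuated Lattices}\label{sec:general}

Without integrality, the s$\ell$-equations of Lemma~\ref{lem:necessary} become a real constraint. We first describe the relevant ones. Let $n\ge1$. Each total order $\prec$ on $\{0,\dots,n\}$ gives a diagram with weak arrows $i-1\xrightarrow{x_i}i$, labelled by distinct variables. A \emph{$\prec$-word} is the product of the labels along a walk from $0$ to $n$ in this diagram. A \emph{walk inequation} is an inequation
\[
x_1\cdots x_n\le\bigvee_{\prec}w_\prec,
\]
where one $\prec$-word $w_\prec$ is chosen for each total order $\prec$. For $n=1$, an example is $x\le1\vee x^2$.

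\begin{lemma}\label{lem:walk}
The walk inequations hold in all $\ell$-groups and in all integral s$\ell$-monoids.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n\in\Aut(\Omega)$ and $p\in\Omega$, and put $p_i:=pg_1\cdots g_i$. Choose $\prec$ so that $i\prec j$ implies $p_i\le p_j$. Induction along the walk defining $w_\prec$ gives $p\,w_\prec(g_1,\dots,g_n)\ge p_n$. The first claim follows by Holland's theorem. For the second, take the order $n\prec\dots\prec0$, for which $w_\prec$ is obtained from $x_1\cdots x_n$ by deleting letters.
\end{proof}

\begin{theorem}\label{thm:sl}
The following conditions are equivalent for an s$\ell$-monoid $\m A$.
\begin{enumerate}
\item[(1)] $\m A$ is isomorphic to a nuclear image of a sub-s$\ell$-monoid of an $\ell$-group.
\item[(2)] $\m A$ is integrally closed and satisfies the s$\ell$-equations valid in all $\ell$-groups.
\item[(3)] $\m A$ is integrally closed and satisfies the walk inequations.
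\end{enumerate}
Every integral s$\ell$-monoid satisfies (1), with the sub-s$\ell$-monoid contained in the negative cone.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) $\Rightarrow$ (3) These follow from Lemmas~\ref{lem:necessary} and~\ref{lem:walk}.

(3) $\Rightarrow$ (1) We show that $\iota\colon A\to G(\m A)$ is faithful. Suppose that $a_1\cdots a_n\not\le b$. By the walk inequations, there is a total order on $\{0,\dots,n\}$ for which the diagram with weak arrows $i-1\xrightarrow{a_i}i$ has no walk from $0$ to $n$ of weight at most $b$.

Write $i\sqsupseteq j$ if this diagram has a walk from $i$ to $j$ of weight at most $1$. This preorder extends the chosen total order, so its equivalence classes form a chain. Let $p_i$ be the class of $i$, and let $D$ be the diagram on this chain with weak arrows $p_{i-1}\xrightarrow{a_i}p_i$. By inserting walks of weight at most $1$, we can lift any walk of $D$ from $p_i$ to $p_j$ to a walk from $i$ to $j$ of smaller or equal weight. In particular, $D$ has no walk from $p_0$ to $p_n$ of weight at most $b$.

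Suppose that $D$ has a strict closed walk of weight at most $1$. It contains a descent, say from $p$ to $q$. Let $u$ and $v$ be the weights of the parts before and after this descent. From $uv\le1$ we get $uvu\le u$, and hence $vu\le1$. So there is a walk from $q$ to $p$ of weight at most $1$, contradicting $q<p$. Thus $D$ is consistent. In the realization given by Theorem~\ref{thm:realization},
\[
p_0[a_1]\cdots[a_n]\ge p_n>p_0[b].
\]
Therefore $\iota(a_1)\cdots\iota(a_n)\not\le\iota(b)$, as required.

Let $\m M$ be the sub-s$\ell$-monoid of $\m G(\m A)$ generated by $\iota[A]$. Each $m\in M$ is a finite join of products of generators. Let $\pi(m)$ be the corresponding join of products in $\m A$. Since $\iota$ is lax and faithful,
\[
m\le\iota(b)\iff\pi(m)\le b.
\]
Hence $\pi$ is well defined, and it is an s$\ell$-homomorphism with right adjoint $\iota$ and with $\pi\iota=\mathrm{id}$. So $\iota\pi$ is a nucleus on $\m M$ whose image is isomorphic to $\m A$.

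The last assertion follows from Lemma~\ref{lem:walk}, because in the integral case $\iota(a)\le1$ for all $a$.
\end{proof}

The abelian analogue of Theorem~\ref{thm:sl} is due to P\v{r}enosil~\cite[Theorem~C]{Pr22}. We need it in the following form: an integrally closed s$\ell$-monoid that satisfies the s$\ell$-equations of abelian $\ell$-groups is a nuclear image of a sub-s$\ell$-monoid of an abelian $\ell$-group.

To pass from s$\ell$-monoids to residuated lattices we need joins. The usual completions do not preserve integral closure, and the next construction restores it.

\begin{lemma}\label{lem:graded}
Let $\tau$ be a lax map from an $\ell$-group $\m H$ to a residuated lattice $\m L$. Then
\[
\m L\times_\tau\m H:=\{(x,h):x\le\tau(h)\}
\]
is a conuclear image of $\m L\times\m H$, and it is integrally closed.
\end{lemma}

\begin{proof}
The map $(x,h)\mapsto(x\wedge\tau(h),h)$ is a conucleus with this image. In the image, $(x,h)\ld(x,h)=((x\ld x)\wedge\tau(1),1)=(1,1)$, and likewise for the other residual.
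\end{proof}

A lattice is \emph{conditionally complete} if each nonempty subset with an upper bound has a join. The formula for $\rho$ in the first half of the next proof is the one that shows the injectivity of quantales~\cite{LBKR12}.

\begin{theorem}\label{thm:general}
A residuated lattice $\m A$ embeds into an algebra $(\m G_\sigma)_\gamma$ with $\m G$ an (abelian) $\ell$-group if and only if it is integrally closed and satisfies the s$\ell$-equations valid in all (abelian) $\ell$-groups. If $\m A$ is conditionally complete, the embedding can be taken to be an isomorphism.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:necessary}. For the converse, first consider any residuated lattice $\m B$ with a faithful lax map $\iota$ into an $\ell$-group $\m G$ generated by $\iota[B]$. Put
\[
\Lambda(g):=\{b_1\cdots b_n:\iota(b_1)\cdots\iota(b_n)\le g\}.
\]
Then $\Lambda$ is monotone, $\Lambda(g)\Lambda(h)\subseteq\Lambda(gh)$, and $\Lambda(\iota(b))=\dn b$. By laxness,
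\begin{equation}\label{eq:lambda}
\Lambda(g\wedge\iota(b))=\Lambda(g)\quad\text{whenever $b$ is an upper bound of $\Lambda(g)$.}
\end{equation}
The set of all $g$ with $\Lambda(g)\ne\varnothing$ contains $\iota(b)$, and it contains $\iota(b)^{-1}$ because $\iota(b\ld1)\le\iota(b)^{-1}$. It is closed under products and joins. It is also closed under meets, as we may replace each $b_i$ by $b_i\wedge1$ and concatenate the two words. Hence every $\Lambda(g)$ is nonempty. Moreover, $\Lambda(g)$ is bounded above by $u\ld1$ for any $u\in\Lambda(g^{-1})$.

Now let $\m A$ satisfy the conditions. By Theorem~\ref{thm:sl} (or its abelian analogue) and Lemma~\ref{lem:necessary}, it has a faithful lax map into an (abelian) $\ell$-group, which we may assume to be generated by the image. If $\m A$ is conditionally complete, then $\rho(g):=\bigvee\Lambda(g)$ is a lax map satisfying~\eqref{eq:retract}, and Lemma~\ref{lem:retract} gives the isomorphism.

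In general, we use the following result of~\cite[Section~2]{GLM20}. On an integrally closed residuated lattice $\m A$, the map $\alpha(a):=(a\ld1)\ld1$ is a nucleus, its image $\m H:=\m A_\alpha$ is an $\ell$-group, and $\alpha\colon\m A\to\m H$ is a homomorphism of residuated lattices. In the abelian case $\m A$ is commutative, and so is $\m H$.

Let $L$ be the set of nonempty lattice ideals of $\m A$ that have an upper bound. Ordered by inclusion, it is a conditionally complete residuated lattice $\m L$ with
\[
IJ:=\dn\{xy:x\in I,\ y\in J\},\qquad I\ld J:=\{a:Ia\subseteq J\},\qquad J/I:=\{a:aI\subseteq J\}.
\]
Indeed, if $x\in I\subseteq\dn u$ and $y\in J\subseteq\dn v$, then $u\ld y\in I\ld J\subseteq\dn(x\ld v)$, and similarly for $J/I$. The map $a\mapsto\dn a$ embeds $\m A$ into $\m L$. Since ideals are directed, each s$\ell$-term $t$ satisfies $t(I_1,\dots,I_n)=\dn\{t(a_1,\dots,a_n):a_i\in I_i\}$. So $\m L$ satisfies the s$\ell$-equations of $\m A$.

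The map $\tau(h):=\dn h$ is lax from $\m H$ to $\m L$. Put $\m B:=\m L\times_\tau\m H$. The embedding $a\mapsto(\dn a,\alpha(a))$ of $\m A$ into $\m L\times\m H$ takes its values in the conuclear image $B$, and hence embeds $\m A$ into $\m B$. It remains to represent $\m B$.

By Lemma~\ref{lem:graded}, $\m B$ is an integrally closed sub-s$\ell$-monoid of $\m L\times\m H$. As above, it therefore has a faithful lax map $\iota_0$ into an (abelian) $\ell$-group $\m G_0$. The map $\iota(I,h):=(\iota_0(I,h),h)$ into $\m G_0\times\m H$ is also lax and faithful. Let $\m G$ be the $\ell$-group generated by its image, and let $\kappa\colon\m G\to\m H$ be the projection. Every $(I,h)\in\Lambda(g)$ satisfies $h\le\kappa(g)$, and thus $I\subseteq\dn\kappa(g)$. Consequently
\[
\rho(g):=\Big(\bigvee\{I:(I,h)\in\Lambda(g)\text{ for some }h\},\ \kappa(g)\Big)
\]
is an element of $B$ and an upper bound of $\Lambda(g)$. The properties of $\Lambda$ show that $\rho$ is lax and $\rho\iota=\mathrm{id}$. The second half of~\eqref{eq:retract} follows from~\eqref{eq:lambda} and $\kappa(\iota\rho(g))=\kappa(g)$. By Lemma~\ref{lem:retract}, $\m B\cong(\m G_\sigma)_\gamma$.
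\end{proof}

\section{Finite Integral Residuated Lattices}\label{sec:finite}

For finite algebras, segments give a representation in which $\m G_\sigma$ is even a sublattice of $\m G$. We use the theorem of Colacito, Galatos, Metcalfe, and Santschi~\cite{CGMS22} that every $\{\wedge,\vee,\cdot,1\}$-equation valid in all $\ell$-groups holds in all distributive $\ell$-monoids. In particular, it holds in the algebra of all monotone self-maps of a chain.

\begin{theorem}\label{thm:finite}
Every finite integral residuated lattice $\m A$ is isomorphic to an algebra $(\m G_\sigma)_\gamma$, where $\m G$ is an $\ell$-group in which $\sigma(g\wedge h)=\sigma(g)\wedge\sigma(h)$ for all $g,h$.
\end{theorem}

\begin{proof}
In the free $\ell$-group on generators $x_a$, for $a\in A$, put $y_a:=x_a\wedge1$ and $T:=\{y_a:a\in A\}$. Let $\m G$ be the $\ell$-subgroup generated by $T$, and let $M$ be the closure of $T\cup\{1\}$ under products, meets, and joins. By distributivity, each element of $M$ is a finite join of elements of $\langle T\rangle$. Lemma~\ref{lem:higman}, applied in the negative cone, shows that every nonempty ideal of $M$ has a largest element. As in Lemma~\ref{lem:forcing}(4), each $g\in G$ lies above an element of $M$. Hence $\sigma(g):=\max\{m\in M:m\le g\}$ is a conucleus with image $M$. It preserves meets because $M$ is a sublattice.

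Given a segment $X$ of length $n$ over $\m A$, let $C_X$ be the chain $c_0>\dots>c_n>\bot$. Let $f_a$ send $c_i$ to $c_j$, where $j\ge i$ is least with $d_X(i,j)\le a$, and to $\bot$ if there is no such $j$. Let $f_a$ fix $\bot$. This map lies below the identity, and it is monotone because $d_X(i,j)\le d_X(i',j)$ for $i\le i'\le j$. By the theorem quoted above, $y_a\mapsto f_a$ extends to a $\{\wedge,\vee,\cdot,1\}$-homomorphism from $M$ to the monotone self-maps of $C_X$. Write $X\models m$ if $c_0m\ne\bot$. Then $X\models1$ always holds, $X\models y_a$ if and only if $|X|\le a$, and $X\models m\vee m'$ if and only if $X\models m$ or $X\models m'$.

Let $X[i,j]$ be the restriction of $X$ to the indices $i,\dots,j$. Sending all points strictly below $c_j$ to $\bot$ maps $\dn c_i$ monotonically onto a copy of $C_{X[i,j]}$. This map commutes with each $f_a$, and hence with each $m\in M$. So $c_im\ge c_j$ if and only if $X[i,j]\models m$. It follows that
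\[
X\models mm'\iff X[0,j]\models m\text{ and }X[j,n]\models m'\text{ for some }j.
\]

Put $\pi(m):=\bigvee\{|X|:X\models m\}$, which exists since $A$ is finite. Then $\pi$ preserves joins and $1$, and $\pi(y_a)=a$. The displayed equivalence gives $\pi(mm')\le\pi(m)\pi(m')$ by~\eqref{eq:triangle}, and the reverse inequality by concatenation. So $\pi$ is an s$\ell$-homomorphism of $\m G_\sigma$ onto $\m A$. It has a right adjoint $\iota$, since each ideal $\{m:\pi(m)\le a\}$ has a largest element. Then $\gamma:=\iota\pi$ is a nucleus whose image is isomorphic to $\m A$.
\end{proof}

\section{Examples and Counterexamples}\label{sec:examples}

\paragraph{The two-element Boolean algebra.}
For $A=\{0,1\}$, the $\ell$-group $\m G(\m A)$ is the additive group $\mathbb Z$, with $\iota$ sending the bottom element to $-1$. The proof of Theorem~\ref{thm:main} gives $\sigma(g)=\min(g,0)$ and $\gamma(g)=\max(g,-1)$. This is the usual representation of $\m A$ as an MV-algebra.

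\paragraph{No proper variety of $\ell$-groups suffices.}
Every proper variety of $\ell$-groups consists of normal-valued $\ell$-groups~\cite{Ho76}, and these satisfy $x^2y^2\le yx$ for all $x,y\le1$. The same inequation then holds in every integral algebra $(\m G_\sigma)_\gamma$ with $\m G$ in the variety. Now consider the integral residuated lattice of two-sided ideals of the free monoid on $\{s,t\}$. If $x$ and $y$ are the ideals generated by $s$ and $t$, then $sstt$ belongs to $x^2y^2$ but not to $yx$. So Theorem~\ref{thm:main} fails for every proper variety of $\ell$-groups.

\paragraph{Integral closure alone does not suffice.}
Let $\mathcal P(\mathbb Z_2)$ be the complex algebra of the two-element group $\{e,s\}$. Define $\tau\colon\mathbb Z\to\mathcal P(\mathbb Z_2)$ by letting $\tau(h)$ be $\varnothing$, $\{e\}$, or $\{e,s\}$ according as $h<0$, $h=0$, or $h>0$. This map is lax, so $\mathcal P(\mathbb Z_2)\times_\tau\mathbb Z$ is an integrally closed residuated lattice by Lemma~\ref{lem:graded}. For $x:=(\{s\},1)$, the join of $x^2$ with the unit $(\{e\},0)$ is $(\{e\},2)$, which is not above $x$. Thus the walk inequation $x\le1\vee x^2$ fails. By Theorem~\ref{thm:sl}, this algebra refutes the non-integral half of Conjecture~A of~\cite{Pr22}.

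\section{Conclusion}\label{sec:conclusion}

The representation of MV-algebras by a conucleus and a nucleus on an $\ell$-group extends to all integral residuated lattices. In particular, the fibers of a lattice-ordered square-decreasing steady residuated semigroup all come from groups. Up to embedding, the only obstructions for an arbitrary residuated lattice are the failure of integral closure and the failure of a walk inequation. Table~\ref{tab:summary} lists the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{5.8cm}p{6.2cm}l}
\hline
\textbf{Class} & \textbf{Representation} & \textbf{Theorem}\\ \hline
Integral residuated lattices & Isomorphic to $(\m G_\sigma)_\gamma$ & \ref{thm:main}\\ \hline
Finite integral residuated lattices & The same, with $\sigma$ preserving meets & \ref{thm:finite}\\ \hline
Integrally closed residuated lattices with the walk inequations & Exactly the subalgebras of the algebras $(\m G_\sigma)_\gamma$; isomorphic to such an algebra if conditionally complete & \ref{thm:general}\\ \hline
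Integrally closed s$\ell$-monoids with the walk inequations & Exactly the nuclear images of sub-s$\ell$-monoids of $\ell$-groups & \ref{thm:sl}\\ \hline
\end{tabular}
\caption{Representations by $\ell$-groups.}\label{tab:summary}
\end{table}

Several questions are left open here. Can the embedding in Theorem~\ref{thm:general} always be replaced by an isomorphism? The proof of Lemma~\ref{lem:tests} does not extend to this setting, since without integrality a walk may use an arrow arbitrarily often. Can $\sigma$ be made to preserve meets for every infinite integral residuated lattice? Finally, if partially ordered groups are allowed in place of $\ell$-groups, does every integrally closed residuated monoid, and hence every fiber of a steady residuated semigroup, embed into some $(\m G_\sigma)_\gamma$?

\begin{thebibliography}{99}\small

\bibitem{BvA05} W.~J. Blok and C.~J. van Alten. On the finite embeddability property for residuated ordered groupoids. \emph{Trans. Amer. Math. Soc.} 357 (2005), 4141--4157.

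\bibitem{BGJPS25} S.~Bonzio, J.~Gil-F\'erez, P.~Jipsen, A.~P\v{r}enosil, and M.~Sugimoto. Balanced residuated partially ordered semigroups. arXiv preprint, May 2025.

\bibitem{CGMS22} A.~Colacito, N.~Galatos, G.~Metcalfe, and S.~Santschi. From distributive $\ell$-monoids to $\ell$-groups, and back again. \emph{J. Algebra} 601 (2022), 129--148.

\bibitem{Dv02} A.~Dvure\v{c}enskij. Pseudo MV-algebras are intervals in $\ell$-groups. \emph{J. Aust. Math. Soc.} 72 (2002), 427--445.

\bibitem{GJKO07} N.~Galatos, P.~Jipsen, T.~Kowalski, and H.~Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.

\bibitem{GT05} N.~Galatos and C.~Tsinakis. Generalized MV-algebras. \emph{J. Algebra} 283 (2005), 254--291.

\bibitem{GLM20} J.~Gil-F\'erez, F.~M. Lauridsen, and G.~Metcalfe. Integrally closed residuated lattices. \emph{Studia Logica} 108 (2020), 1063--1086. arXiv:1902.08144.

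\bibitem{Hi52} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{Ho63} W.~C. Holland. The lattice-ordered group of automorphisms of an ordered set. \emph{Michigan Math. J.} 10 (1963), 399--408.

\bibitem{Ho76} W.~C. Holland. The largest proper variety of lattice ordered groups. \emph{Proc. Amer. Math. Soc.} 57 (1976), 25--28.

\bibitem{HM79} W.~C. Holland and S.~H. McCleary. Solvability of the word problem in free lattice-ordered groups. \emph{Houston J. Math.} 5 (1979), 99--105.

\bibitem{Je22} S.~Jenei. Group representation for even and odd involutive commutative residuated chains. \emph{Studia Logica} 110 (2022), 881--922.

\bibitem{Je26} S.~Jenei. Residual coherentization of balanced residuated partially ordered semigroups. arXiv:2607.24689, 2026.

\bibitem{LBKR12} J.~Lambek, M.~Barr, J.~F. Kennison, and R.~Raphael. Injective hulls of partially ordered monoids. \emph{Theory Appl. Categ.} 26 (2012), 338--348.

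\bibitem{MT10} F.~Montagna and C.~Tsinakis. Ordered groups with a conucleus. \emph{J. Pure Appl. Algebra} 214 (2010), 71--88.

\bibitem{Mu86} D.~Mundici. Interpretation of AF $C^*$-algebras in \L{}ukasiewicz sentential calculus. \emph{J. Funct. Anal.} 65 (1986), 15--63.

\bibitem{Pr22} A.~P\v{r}enosil. From partially ordered monoids to partially ordered groups via free nuclear preimages. arXiv:2111.09820. Theorems and conjectures are cited as labelled in the introduction of the arXiv version.

\end{thebibliography}

\end{document}
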